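\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\hind}{hind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{A sharp Borsuk-Ulam theorem for flats and common transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karasev proved that a non-antipodal family of $n+1$ compact sets in $\mathbb R^n$ has a common $k$-transversal if all $l$-dimensional projections of its union are convex and $k+l\ge n$. We show that the condition $(k+1)l\ge n+1$ is also sufficient, and that the statement is false for all remaining $n,k,l$. For families of arbitrary size we find the exact number of members that a $k$-flat is guaranteed to meet. The underlying theorems on the canonical bundle over the Grassmannian are extended to the largest possible number of simultaneous families.
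\end{abstract}

\subjclass[2020]{52A35, 52A20, 55M20}
\keywords{Borsuk-Ulam theorem, common transversals, convex projections}

\maketitle

\section{Introduction}

We begin with the known results that are strengthened below. The first is a covering form of the Borsuk-Ulam theorem~\cite{bor1933}.

\begin{thm*}[The Borsuk-Ulam theorem for the ball]
If $n+1$ closed sets cover the ball $B^n$, and none of them contains two opposite points of $\partial B^n$, then they have a common point.
\end{thm*}

Karasev~\cite{kar2009} extended this theorem from points to $k$-flats, that is, to affine subspaces of dimension $k$. His statement uses the following notions. All our families are finite and indexed, and their members are non-empty.

\begin{defn}
A family $\mathcal F$ of compact sets in $\mathbb R^n$ is \emph{non-antipodal} if no member meets two support hyperplanes of $\conv\bigcup\mathcal F$ with opposite outer normals. A \emph{$k$-transversal} of $\mathcal F$ is a $k$-flat meeting all its members.
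\end{defn}

\begin{defn}
A set $X\subset\mathbb R^n$ is \emph{$l$-convex} if its orthogonal projection $\pi_L X$ is convex for every $l$-dimensional linear subspace $L$.
\end{defn}

\begin{thm*}[Karasev's Borsuk-Ulam theorem for flats]
Let $\mathcal F$ be a non-antipodal family of $n+1$ compact sets in $\mathbb R^n$, and let $0\le k\le n-1$. Then some $k$-flat is equidistant from all members of $\mathcal F$. If $\bigcup\mathcal F$ is $l$-convex and $k+l\ge n$, then $\mathcal F$ has a $k$-transversal.
\end{thm*}

This is Corollary~16 of~\cite{kar2009}. It is the geometric form of Theorems~3 and~4 of that paper, which concern the canonical bundle over the Grassmannian.

Our main result is that a $k$-transversal exists as soon as
$$
(k+1)l\ge n+1.
$$
Thus convex planar projections give a transversal of dimension $\lfloor n/2\rfloor$ in place of $n-2$. A line transversal needs $\lceil (n+1)/2\rceil$-convexity in place of $(n-1)$-convexity, and both $k$ and $l$ can be about $\sqrt n$. The new range contains the old one apart from its two endpoints $(k,l)=(0,n)$ and $(n-1,1)$, and we give counterexamples for all other parameters.

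We also treat families with more than $n+1$ members. For coverings of the sphere the corresponding results are Ky Fan's theorem~\cite{fan1952} and the following theorem of Shchepin~\cite{sce1974} and Izydorek and Jaworowski~\cite{ij1995}; its history is described in~\cite{stv}.

\begin{thm*}[The multiplicity theorem]
For $n\ge2$, the least multiplicity of a finite covering of $S^{n-1}$ by closed sets without antipodal pairs is $\lceil n/2\rceil+1$.
\end{thm*}

Sets with convex projections have been studied in their own right. Dijkstra, Goodsell and Wright~\cite{dgw1999} showed that a non-convex $l$-convex compact set contains a topological $(l-1)$-sphere, see also~\cite{bcd2002}. Our proof uses many such spheres at once. The later transversal theorems of~\cite{mk,ms} concern convex sets under hypotheses of a different kind, and recent extensions of Fan's theorem can be found in~\cite{fw,pz}. We know of no earlier improvement of the condition $k+l\ge n$.

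The results are stated in Section~\ref{statements}. Sections~\ref{topology} and~\ref{geometry} contain the topological and geometric tools, Section~\ref{examples} contains the examples, and the proofs are completed in Sections~\ref{proofs} and~\ref{bundleproofs}.

\section{Theorems on transversals and on the canonical bundle}
\label{statements}

We write $[n]=\{1,\ldots,n\}$. The Grassmannian of linear $k$-subspaces of $\mathbb R^n$ is $G_n^k$, and its canonical bundle is $\gamma_n^k$. All distances are Euclidean.

\begin{thm}
\label{main}
Let $0\le k\le n-1$ and $1\le l\le n$. The following are equivalent:

1) Every non-antipodal family of $n+1$ compact sets in $\mathbb R^n$ with $l$-convex union has a $k$-transversal;

2) Either $(k+1)l\ge n+1$, or $(k,l)$ is one of the pairs $(0,n)$ and $(n-1,1)$.
\end{thm}

The transversal comes from an intersection theorem, which needs less than $l$-convexity.

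\begin{defn}
A compact set $X\subset\mathbb R^n$ is \emph{weakly $l$-convex} if for every $L\in G_n^l$ the set $\pi_LX$ contains the boundary in $L$ of its convex hull.
\end{defn}

Every compact $l$-convex set is weakly $l$-convex, and so is the $(l-1)$-skeleton of an $n$-dimensional convex polytope.

\begin{thm}
\label{inter}
Let $1\le l\le n$, and let $K_1,\ldots,K_{n+1}$ be a non-antipodal family of compact sets in $\mathbb R^n$ with weakly $l$-convex union $X$. Then every $l$ of these sets have a common point.

More precisely, for every $I\subset[n+1]$ with $1\le|I|\le l$ there are two opposite support hyperplanes of $\conv X$ such that the first meets $\bigcap_{i\in I}K_i$ and the second meets each $K_j$, $j\notin I$.
\end{thm}

Dividing the family into groups of size at most $l$, we obtain the following.

\begin{cor}
\label{pierce}
The family in Theorem~\ref{inter} can be pierced by $\lceil (n+1)/l\rceil$ points, and any $(k+1)l$ or fewer of its members have a $k$-transversal.
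\end{cor}

The number $(k+1)l$ cannot be increased, even for $l$-convex unions.

\begin{thm}
\label{sharp}
Let $k\ge0$, $l\ge1$, $(k+1)l\le n$, and $(k,l)\ne(0,n),(n-1,1)$. There is a non-antipodal family of $n+1$ compact sets in $\mathbb R^n$ with $l$-convex union such that no $k$-flat meets more than $(k+1)l$ of its members.
\end{thm}

Now we drop the restriction on the size of the family.

\begin{defn}
Let $N(n,k,l)$ be the largest $N$ with the following property: for every non-antipodal family of compact sets in $\mathbb R^n$ with $l$-convex union, some $k$-flat meets at least $N$ members.
\end{defn}

\begin{thm}
\label{many}
For $n\ge2$, $0\le k\le n-1$ and $1\le l\le n$,
$$
N(n,k,l)=
\begin{cases}
\min\{l,\ \lceil n/2\rceil+1\} & \text{if } k=0,\\
n+1 & \text{if } (k,l)=(n-1,1),\\
\min\{(k+1)l,\ n+1\} & \text{otherwise.}
\end{cases}
$$
\end{thm}

Finally we turn to the canonical bundle and to equidistant flats.

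\begin{defn}
A \emph{field} is a compact set $V\subset\gamma_n^k$ whose intersection with the fiber $L$ is non-empty and depends continuously on $L$ in the Hausdorff metric. A family of fields is \emph{non-antipodal} if it is non-antipodal in every fiber.
\end{defn}

Theorems~3 and~4 of~\cite{kar2009} give the conclusions of the next theorem for a single family.

\begin{thm}
\label{bundle}
Let $1\le k\le n-1$, and for each $j\in[k]$ let $\{V_{ij}\}_{i\in[n+1]}$ be a non-antipodal family of fields in $\gamma_n^k$. Then there are a fiber $L$ and points $x_1,\ldots,x_k\in L$ such that each $x_j$ is equidistant from the sets $V_{ij}\cap L$, $i\in[n+1]$. If the union of each family is convex in every fiber, then $\bigcap_{i}V_{ij}\cap L\ne\emptyset$ for all $j$.

Both claims are false for $k+1$ families.
\end{thm}

\begin{cor}
\label{parallel}
Let $1\le k\le n-1$, and let $\mathcal F_1,\ldots,\mathcal F_{n-k}$ be non-antipodal families of $n+1$ compact sets in $\mathbb R^n$. Then there are parallel $k$-flats $\alpha_1,\ldots,\alpha_{n-k}$ such that each $\alpha_j$ is equidistant from the members of $\mathcal F_j$. This is false for $n-k+1$ families.
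\end{cor}

For general fields in $\gamma_n^k$, convexity in the fibers cannot be relaxed even to $(k-1)$-convexity, see Section~\ref{bundleproofs}. So Theorem~\ref{main} depends on the fields being projections of fixed sets, and its proof takes a different route from that of~\cite{kar2009}.

\section{Some assertions on coverings of the sphere}
\label{topology}

Cohomology is taken with coefficients in $Z_2$. By a \emph{triangulation} $T$ of $S^{n-1}$ we mean the radial projection of a centrally symmetric simplicial subdivision of the boundary of a cross-polytope centered at the origin. Its \emph{mesh} is the largest diameter of a simplex, and $T^j$ is its $j$-skeleton. For $u\in S^{n-1}$ let $\nu(u)$ be the dimension of the smallest simplex containing $u$. The closed $\varepsilon$-neighborhood of a set $W$ in the sphere is $W(\varepsilon)$; it is empty if $W$ is empty.

\begin{defn}
Let $w$ be the generator of $H^1(\mathbb RP^{n-1})$. For a symmetric subcomplex $Y$ of $T$, the \emph{index} $\hind Y$ is the largest $j$ such that $w^j$ is non-zero on $Y/Z_2$.
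\end{defn}

The first two lemmas are known, and we include their short proofs.

\begin{lem}
\label{index}
Let $Y$ be a symmetric subcomplex of $T$.

1) If $\hind Y\ge j$, then the $j$-skeleton of $Y$ has index $j$, and every odd continuous map $Y\to\mathbb R^j$ has a zero.

2) If $s\le n-1$ and $Y$ contains all zeros of an odd continuous map $S^{n-1}\to\mathbb R^s$, then $\hind Y\ge n-1-s$.
\end{lem}

\begin{proof}
Restriction to the $j$-skeleton is injective on $H^j$, and an odd map to $S^{j-1}$ forces $w^j=0$. This gives the first claim. In the second claim $w^s$ vanishes on the complement of $Y/Z_2$. If $w^{n-1-s}$ vanished on $Y/Z_2$, and hence on a neighborhood of it, then the product $w^{n-1}$ would vanish on $\mathbb RP^{n-1}$.
\end{proof}

The next lemma is a form of Fan's theorem~\cite{fan1952}; for its second claim compare~\cite[Theorem~7]{kar2009}. The proof by the moment curve is standard, see for example~\cite{pz}.

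\begin{lem}
\label{fan}
Let a symmetric subcomplex $Y$ be covered by closed sets $B_1,\ldots,B_m\subseteq Y$ without antipodal pairs. Call an ordered pair $I,J$ of disjoint subsets of $[m]$ \emph{opposite} if there is $u\in Y$ with $u\in\bigcap_{i\in I}B_i$ and $-u\in\bigcap_{j\in J}B_j$.

1) If $r\ge2$ and $\hind Y\ge r-2$, there is an opposite pair with $|I|=\lceil r/2\rceil$, $|J|=\lfloor r/2\rfloor$.

2) If $Y=S^{n-1}$ and $m=n+1$, every partition of $[m]$ into two non-empty sets is an opposite pair.
\end{lem}

\begin{proof}
Take $\eta>0$ so small that the sets $B_i(\eta)$ have no antipodal pairs. Let $\{f_i\}$ be a partition of unity on $Y$ with $f_i=0$ outside $B_i(\eta)$, and put $g_i(u)=f_i(u)-f_i(-u)$. The map $g=(g_1,\ldots,g_m)$ is odd, has no zeros, and satisfies $\sum_i g_i=0$. If $g_i(u)>0$ then $u\in B_i(\eta)$, and if $g_i(u)<0$ then $-u\in B_i(\eta)$.

In the first case Lemma~\ref{index} gives $u$ with $\sum_i i^pg_i(u)=0$ for $p=1,\ldots,r-2$. The non-zero sequence $g_1(u),\ldots,g_m(u)$ is then orthogonal to all polynomials of degree at most $r-2$, so it changes sign at least $r-1$ times. Replacing $u$ by $-u$ if necessary, we find $\lceil r/2\rceil$ positive and $\lfloor r/2\rfloor$ negative terms.

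In the second case choose a vector $y$ with zero sum, positive on $I$ and negative on $J$. By the Borsuk-Ulam theorem $g(u)$ is a multiple of $y$ for some $u$, and we may assume that it is a positive multiple.

In both cases let $\eta\to0$ and use compactness.
\end{proof}

We need to place the points given by Lemma~\ref{fan} on skeleta of low dimension. For this we use the Alexander-Whitney approximation of the diagonal, for an order of the vertices that is reversed by the antipodal map.

\begin{lem}
\label{diagonal}
There is a continuous map $a:S^{n-1}\to S^{n-1}$ that takes every simplex of $T$ into itself and satisfies
$$
\nu(a(u))+\nu(a(-u))\le\nu(u)\quad\text{for all } u.
$$
\end{lem}

\begin{proof}
Order the vertices by a generic linear functional. Let $t_v$ be the barycentric coordinates of $u$. Cut $[0,1]$ into consecutive segments $D_v$ of lengths $t_v$, following the order of the vertices. Let $a(u)$ be the point with barycentric coordinates $2\,|D_v\cap[0,1/2]|$, where $|\cdot|$ is the length. This map is continuous and takes every simplex into itself.

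Since $v\mapsto-v$ reverses the order, the point $-a(-u)$ has coordinates $2\,|D_v\cap[1/2,1]|$. Both coordinates are positive for at most one vertex, so
$$
\bigl(\nu(a(u))+1\bigr)+\bigl(\nu(a(-u))+1\bigr)\le\nu(u)+2,
$$
as required.
\end{proof}

\begin{defn}
Let $T$ have mesh $\mu$. A closed covering $A_1,\ldots,A_m$ of $S^{n-1}$ is \emph{admissible} if $\dist(A_i,-A_i)>2\mu$ for every non-empty $A_i$, and for each $j$ every point of $T^j$ lies in at most $j+1$ of the sets. We write $A_I=\bigcap_{i\in I}A_i$, and call a non-empty set $I\subseteq[m]$ \emph{skeletal} if $A_I$ meets $T^{|I|-1}$.
\end{defn}

\begin{thm}
\label{cover}
Let $A_1,\ldots,A_m$ be an admissible covering of $S^{n-1}$.

1) If $m=n+1$, then for every partition of $[m]$ into non-empty sets $I,J$ there are points $v\in A_I\cap T^{|I|-1}$ and $v'\in A_J\cap T^{|J|-1}$ with $|v+v'|\le\mu$.

2) If $Q\subseteq[m]$, $r\ge2$ and $|Q|+r\le n+1$, then $[m]\setminus Q$ contains two disjoint skeletal sets of sizes $\lceil r/2\rceil$ and $\lfloor r/2\rfloor$.

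3) If $n=2d+1\ge3$, then there is a skeletal set of size $d+2$.
\end{thm}

\begin{proof}
Put $B_i=a^{-1}(A_i)$. The points $a(u)$ and $-a(-u)$ lie in one simplex, so the closed sets $B_i$ have no antipodal pairs. Suppose that
$$
u\in T^{r-2},\quad a(u)\in A_I,\quad a(-u)\in A_J,\quad |I|+|J|=r.
$$
By admissibility $|I|\le\nu(a(u))+1$ and $|J|\le\nu(a(-u))+1$. By Lemma~\ref{diagonal} the right-hand sides have sum at most $r$. Hence
\begin{equation}
\label{exact}
\nu(a(u))=|I|-1,\qquad \nu(a(-u))=|J|-1.
\end{equation}
The first claim follows from Lemma~\ref{fan} and~\eqref{exact}, with $r=n+1$, $v=a(u)$ and $v'=a(-u)$.

For the second claim let $Y$ be the union of the closed simplices that miss $A_i\cup-A_i$ for all $i\in Q$. Consider the odd map with coordinates
$$
\dist(u,A_i)-\dist(u,-A_i),\qquad i\in Q,\ A_i\ne\emptyset.
$$
If $u\notin Y$, then for some $i$ one of the two distances is at most $\mu$, and the other is greater than $\mu$. So all zeros of this map lie in $Y$. By Lemma~\ref{index} we have $\hind Y\ge n-1-|Q|\ge r-2$, and $Y\cap T^{r-2}$ has index $r-2$. Since $a(Y)\subseteq Y$, this complex is covered by the sets $B_i$ with $i\notin Q$. Now apply Lemma~\ref{fan} and~\eqref{exact}.

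For the third claim we use van Kampen's obstruction cocycle~\cite{vk1933}. Assume that every point of $T^{d+1}$ lies in at most $d+1$ of the sets. A partition of unity subordinate to small enough neighborhoods of the $A_i$ gives a cellular map $f$ from $T$ to the simplex $\Sigma$ with vertex set $[m]$. It takes $T^{d+1}$ into the $d$-skeleton of $\Sigma$, and the points $f(a(u))$, $f(a(-u))$ have disjoint supports.

Let $D$ be the complex of cells $\alpha\times\beta$ of dimension at most $2d$, where $\alpha,\beta$ are disjoint faces of $\Sigma$. The exchange of factors $\tau$ acts freely on $D$. By Lemma~\ref{diagonal} the map $\hat a(u)=(a(u),a(-u))$ from $T$ to $T\times T$ is cellular. Hence
$$
F=(f\times f)\circ\hat a:S^{2d}\to D
$$
is cellular and equivariant.

Consider the odd map $(x,y)\mapsto\bigl(\sum_i i^p(x_i-y_i)\bigr)_{p=1}^{2d}$ from $D$ to $\mathbb R^{2d}$. At a zero of this map $x-y$ changes sign at least $2d+1$ times. So the zeros lie in the open cells with $\dim\alpha=\dim\beta=d$, and the $2d$-th power of the class of the double covering $D\to D/Z_2$ vanishes on the subcomplex formed by the other cells. This power is therefore represented by a cellular cochain whose lift to $D$ is $b+\tau b$, where $b$ is a sum of elementary cochains $\alpha^*\times\beta^*$ with $\dim\alpha=\dim\beta=d$. By equivariance,
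$$
\langle F^{\#}b,[S^{2d}]\rangle=\langle w^{2d},[\mathbb RP^{2d}]\rangle=1.
$$

On the other hand, $f$ induces the zero map on $(d+1)$-chains. So for every $d$-face $\alpha$ the cochain $f^{\#}\alpha^*$ is a cocycle, and it is a coboundary because $H^d(S^{2d})=0$. Thus each term $\hat a^{\#}(f^{\#}\alpha^*\times f^{\#}\beta^*)$ of $F^{\#}b$ is a coboundary and vanishes on $[S^{2d}]$. This is a contradiction.
\end{proof}

\section{Geometry of weakly $l$-convex sets}
\label{geometry}

\begin{defn}
Let $P\subset\mathbb R^n$ be a compact convex set with non-empty interior. A subspace $L\in G_n^l$ is \emph{regular} for $P$ if every boundary point of $\pi_LP$ in $L$ has exactly one preimage in $P$.
\end{defn}

We use the following result of Ewald, Larman and Rogers~\cite{elr1970} and Zalgaller~\cite{zal1972}; see also~\cite[Section~2.3]{sch2014}. For $l=n$ it is trivial.

\begin{thm*}[The theorem on sharp shadow boundaries]
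For every such $P$ and every $1\le l\le n$, almost all $L\in G_n^l$, with respect to the invariant measure, are regular for $P$.
\end{thm*}

Let $K_1,\ldots,K_m$ be compact sets with union $X$, and let $P=\conv X$. Denote by $h$ the support function of $P$, and by $H(u)$ its support hyperplane with outer normal $u$. For non-empty $I\subseteq[m]$ define the closed set
$$
U_I=\Bigl\{u\in S^{n-1}: H(u)\cap\bigcap_{i\in I}K_i\ne\emptyset\Bigr\},
$$
and write $U_i=U_{\{i\}}$. In general $U_I$ is smaller than $\bigcap_{i\in I}U_i$, because the sets may touch $H(u)$ at different points. The next lemma perturbs the covering $\{U_i\}$ so that this difference disappears, up to $\varepsilon$, on the $(l-1)$-skeleton of a fine triangulation. As in~\cite{kar2009}, we essentially assign a distant point to the set nearest to it.

\begin{lem}
\label{nearest}
Let $X$ be weakly $l$-convex and let $P$ have non-empty interior. For every $\varepsilon>0$ there are a triangulation $T$ of mesh less than $\varepsilon$ and a closed covering $A_1,\ldots,A_m$ of $S^{n-1}$ such that:

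1) For each $j$, every point of $T^j$ lies in at most $j+1$ of the sets $A_i$;

2) $A_i\subseteq U_i(\varepsilon)$ for every $i$;

3) $A_I\cap T^{l-1}\subseteq U_I(\varepsilon)$ for every non-empty $I\subseteq[m]$.
\end{lem}

\begin{proof}
Take any triangulation of mesh less than $\varepsilon$. Almost every rotation of it is a triangulation $T$ in which the linear spans of all $(l-1)$-simplices are regular for $P$. Fix such a $T$.

For a positive integer $R$ and numbers $c_1,\ldots,c_m\in[0,1/R]$ put
$$
\phi_i(u)=\max_{x\in K_i}\bigl(R\langle u,x\rangle-|x|^2\bigr),\qquad
A_i^R=\bigl\{u:\phi_i(u)+c_i=\max_j(\phi_j(u)+c_j)\bigr\}.
$$
If a point of a $j$-simplex lies in $j+2$ of these sets, with indices $i_0,\ldots,i_{j+1}$, then the vector $(c_{i_s}-c_{i_0})_{s=1}^{j+1}$ lies in the image of the simplex under the Lipschitz map $(\phi_{i_0}-\phi_{i_s})_{s=1}^{j+1}$. This image has measure zero in $\mathbb R^{j+1}$. So for every $R$ we can choose the $c_i$ so that the first claim holds. We show that the other two claims hold for all large $R$.

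Suppose that $u_R\in\bigcap_{i\in I}A_i^R$ for a fixed $I$ and infinitely many $R$. For $i\in I$ let $x_{i,R}\in K_i$ be a point where the maximum defining $\phi_i(u_R)$ is attained. Then
\begin{equation}
\label{maximum}
R\langle u_R,x_{i,R}\rangle-|x_{i,R}|^2+1/R\ \ge\ R\langle u_R,y\rangle-|y|^2\quad\text{for all } y\in X.
\end{equation}
Pass to a subsequence with $u_R\to u$ and $x_{i,R}\to x_i$. Dividing~\eqref{maximum} by $R$ we get $x_i\in K_i\cap H(u)$, so $u\in U_i$. For $I=\{i\}$ this shows that the second claim can fail for only finitely many $R$.

Suppose in addition that $u_R\in T^{l-1}$. It is enough to show that the points $x_i$, $i\in I$, coincide. Then $u\in U_I$, and the third claim follows in the same way. We may assume that all $u_R$, and hence $u$, lie in one regular subspace $L\in G_n^l$. Fix $i,j\in I$ and put
$$
z_R=(x_{i,R}+x_{j,R})/2\in P,\qquad z=(x_i+x_j)/2\in P\cap H(u).
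$$
Let $t_R\ge0$ be the largest number with $\pi_Lz_R+t_Ru_R\in\pi_LP$. This point is on the boundary of $\pi_LP$. By weak $l$-convexity it equals $\pi_Ly_R$ for some $y_R\in X$. We have
$$
0\le t_R=\langle u_R,y_R-z_R\rangle\le h(u_R)-\langle u_R,z_R\rangle\to0,
$$
so $\pi_Ly_R\to\pi_Lz$. Since $u\in L$ and $z\in H(u)$, the point $\pi_Lz$ is on the boundary of $\pi_LP$. By regularity $z$ is its only preimage in $P$, and therefore $y_R\to z$.

Now put $y=y_R$ in~\eqref{maximum} and average the inequalities for $i$ and $j$. We get
$$
\frac{|x_{i,R}|^2+|x_{j,R}|^2}{2}\le|y_R|^2+\frac1R-Rt_R\le|y_R|^2+\frac1R.
$$
In the limit $(|x_i|^2+|x_j|^2)/2\le|(x_i+x_j)/2|^2$, which means that $x_i=x_j$.
\end{proof}

Suppose now that the family is also non-antipodal. Then $U_i\cap-U_i=\emptyset$ for all $i$, and in particular $P$ has non-empty interior. If
\begin{equation}
\label{small}
4\varepsilon<\dist(U_i,-U_i)\quad\text{for all non-empty } U_i,
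\end{equation}
then the covering given by Lemma~\ref{nearest} is admissible.

\section{Examples}
\label{examples}

We identify $\mathbb R^n$ with the affine hull of the simplex
$$
\Delta=\Bigl\{(x_0,\ldots,x_n): x_i\ge0,\ \sum x_i=1\Bigr\}
$$
with vertices $e_0,\ldots,e_n$. If $K_0,\ldots,K_n\subseteq\Delta$ are compact, $e_i\in K_i$, and $x_i>0$ on $K_i$, then these sets form a non-antipodal family. Indeed, opposite support hyperplanes cut out disjoint faces of $\Delta$, while every face meeting $K_i$ contains $e_i$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The assumptions imply $l\le n-1$. For each $l$-element set $I\subset[n]$ let $C_I$ be the face with vertices $e_0$ and $e_i$, $i\in I$, and let $c_I$ be its barycenter. The union $C$ of these faces consists of the points of $\Delta$ with at most $l$ non-zero coordinates among $x_1,\ldots,x_n$. Put
$$
M_i=\{x\in C: x_i=\max_j x_j\},\qquad i=0,\ldots,n.
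$$
The only points lying in $l+1$ of these sets are the $c_I$. We shall remove them without changing the $l$-dimensional projections of $C$.

\emph{The construction.} Fix an interior point $p$ of $\Delta$ with pairwise distinct coordinates. On the $(l+1)$-flat $E_I=\aff(C_I\cup\{p\})$ choose affine coordinates $(y,t)\in\mathbb R^l\times\mathbb R$ such that $c_I=(0,0)$, $C_I\subset\{t=0\}$ and $p=(0,1)$. For small $\delta>0$ define a hole, a wall and a lid in $E_I$:
$$
O_I=\{|y|<\delta,\ t=0\},\quad
W_I=\{|y|=\delta,\ 0\le t\le\delta\},\quad
Z_I=\{|y|\le3\delta,\ t=2\delta\}.
$$
These sets lie in $\Delta$, their points with $t>0$ are interior to $\Delta$, and the sets with different $I$ are disjoint. To obtain $K_i^\delta$ from $M_i$, remove all the holes and add all points $(y,t)\in W_I$ with $(y,0)\in M_i$, for every $I$. To $K_0^\delta$ add also all the lids.

The sets $K_i^\delta$ are compact, and no point lies in $l+1$ of them. Each $K_i^\delta$ contains $e_i$ and lies within distance $O(\delta)$ of $M_i$. So for small $\delta$ we have $x_i>0$ on $K_i^\delta$, and the family is non-antipodal. Denote its union by $X^\delta$.

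\emph{The union is $l$-convex.} We show that every $(n-l)$-flat $B$ meeting the interior of $\Delta$ meets $X^\delta$. By compactness, $X^\delta$ and $\Delta$ then have the same $l$-dimensional projections.

The polytope $B\cap\Delta$ has a vertex $z$ with positive coordinate $x_0$. At least $n-l$ coordinates vanish at a vertex, so $z\in C$. If $z$ is not in a hole, we are done. Let $z=(y_0,0)\in O_I$. Counting dimensions, we see that $B\cap E_I$ contains a line through $z$. If this line misses $W_I$, then it passes through a point $(y_1,\delta)$ with $|y_1|<\delta$, and hence through the point $(2y_1-y_0,2\delta)\in Z_I$.

\emph{The bound for $k$-flats.} Suppose that for a sequence $\delta\to0$ there are $k$-flats $F^\delta$ with points $q_i^\delta\in F^\delta\cap K_i^\delta$, $i\in Q$, where $|Q|=(k+1)l+1$. We may assume that $Q$ is fixed, $q_i^\delta\to q_i\in M_i$, and $F^\delta$ tends to a $k$-flat $F$.

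Let $\rho(x)=(x_1,\ldots,x_n)$. Among the points $q_i$, $i\in Q\setminus\{0\}$, choose $z_1,\ldots,z_r$ whose images under $\rho$ form a basis of the linear span of all their images. Then $r\le k+1$. The support $I_s$ of $\rho(z_s)$ has at most $l$ elements. These supports cover $Q\setminus\{0\}$, because the $i$-th coordinate of $q_i$ is positive. Consequently $r=k+1$, $0\in Q$, and $I_1,\ldots,I_{k+1}$ partition $Q\setminus\{0\}$ into sets of size $l$.

It follows that $F=\aff\{z_1,\ldots,z_{k+1}\}$. An affine combination of the $z_s$ with two non-zero coefficients has at least $2l$ non-zero coordinates among $x_1,\ldots,x_n$, so
$$
F\cap C=\{z_1,\ldots,z_{k+1}\}.
$$
Hence $q_i=z_s$ for all $i\in I_s$, and the coordinates of $z_s$ with indices in $I_s$ are equal. The point $q_0$ is also one of the $z_s$, say $z_1$. Then $z_1=c_I$, where $I=I_1$.

We claim that $F\cap E_I=\{c_I\}$. This is clear if $k=0$, so let $k\ge1$. A point $(y,t)\in F\cap E_I$ has $x_j=tp_j$ for all $j\in[n]\setminus I$. If $l\ge2$, two coordinates with indices in $I_2$ agree on $F$, and so $t=0$. If $l=1$, then $k+1<n$, some $x_j$ with $j\in[n]\setminus Q$ vanishes on $F$, and again $t=0$. The only point of $F$ with $x_j=0$ for all $j\in[n]\setminus I$ is $z_1$, which proves the claim.

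Thus the direction spaces of $F$ and $E_I$ intersect trivially. The same is true of $F^\delta$ and $E_I$ for small $\delta$, so $F^\delta\cap E_I$ contains at most one point. The $l+1$ points $q_i^\delta$, $i\in I\cup\{0\}$, tend to $c_I$. They lie in $E_I$ for small $\delta$, because $X^\delta\setminus E_I$ stays at a distance from $c_I$ that is bounded below. So they coincide, and $l+1$ of the sets $K_i^\delta$ have a common point. This is a contradiction.
\end{proof}

Little could be gained by requiring the members to be convex. The simplices $\{x\in\Delta:x_0\ge\varepsilon\}$ and $\{x\in\Delta:x_i\ge(1-\varepsilon)/l\}$, $i\in[n]$, form a non-antipodal family. Their union contains $C$, so it is $l$-convex. If $q_i$ lies in the $i$-th simplex, then the matrix with rows $\rho(q_1),\ldots,\rho(q_n)$ has eigenvalues of modulus at most $1$, so its rank is at least its trace, which is at least $(1-\varepsilon)n/l$. For small $\varepsilon$ a $k$-transversal therefore requires $(k+1)l\ge n$. We leave open the case $(k+1)l=n$, $1<l<n$, for convex members.

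The last example is the upper bound of the multiplicity theorem, adapted to the ball.

\begin{lem}
\label{ball}
The ball $B^n$ is the union of a non-antipodal family of compact sets such that no point lies in more than $\lceil n/2\rceil+1$ members.
\end{lem}

\begin{proof}
Put $d=\lceil n/2\rceil$ and place $B^n$ in the hyperplane $\sum x_i=0$ of $\mathbb R^{2d+1}$, with center at the origin. Let $\med x$ be the median of the coordinates of $x$, and let $g(x)$ have coordinates $\max\{x_i-\med x,0\}$. At most $d$ of them are non-zero, so $g(B^n)$ lies in a $d$-dimensional polyhedron. Moreover,
$$
|g(x)-g(-x)|=|x-(\med x)(1,\ldots,1)|\ge|x|.
$$
Cover $g(B^n)$ by finitely many closed sets of diameter less than $1$ with multiplicity at most $d+1$, and take their non-empty preimages.
\end{proof}

\section{Proofs for the theorems on transversals}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{inter}]
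Put $J=[n+1]\setminus I$; this set is non-empty. Take $\varepsilon$ satisfying~\eqref{small} and the covering from Lemma~\ref{nearest}. The first claim of Theorem~\ref{cover} gives points
$$
v\in A_I\cap T^{l-1}\subseteq U_I(\varepsilon),\qquad
v'\in A_J\subseteq\bigcap_{j\in J}U_j(\varepsilon)
$$
with $|v+v'|<\varepsilon$. Letting $\varepsilon\to0$, we find $u\in U_I$ such that $-u\in U_j$ for all $j\in J$. The hyperplanes $H(u)$ and $H(-u)$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $(k+1)l\ge n+1$, apply Corollary~\ref{pierce}. The two exceptional pairs satisfy $k+l=n$, so they are covered by Karasev's theorem. In all other cases Theorem~\ref{sharp} gives a counterexample.
\end{proof}

For the exceptional case of Theorem~\ref{many} we need the following observation, which does not use non-antipodality.

\begin{lem}
\label{hyperplane}
Any non-empty compact sets $K_1,\ldots,K_{n+1}\subset\mathbb R^n$ with $1$-convex union $X$ have a hyperplane transversal.
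\end{lem}

\begin{proof}
Choose $p_i\in K_i$. If these points are affinely dependent, we are done. Otherwise, for $t=(t_1,\ldots,t_{n+1})$ in the standard $n$-simplex, let $f_t$ be the affine function with $f_t(p_1)=-t_1$ and $f_t(p_i)=t_i$ for $i\ge2$. It is not constant, and $f_t(X)$ is a segment containing $0$. So the closed sets $Y_i=\{t:0\in f_t(K_i)\}$ cover the simplex, and $Y_i$ contains the facet $t_i=0$.

If the $Y_i$ had no common point, then normalizing the vector $(\dist(t,Y_i))_i$ to have sum $1$ would give a map of the simplex to its boundary, taking each facet into itself. On the boundary such a map is homotopic to the identity, which is impossible. For $t\in\bigcap_i Y_i$ the hyperplane $f_t=0$ is a transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
The $n+1$ sets $\{x\in\Delta:x_i=\max_jx_j\}$ show that $N(n,k,l)\le n+1$. The remaining upper bounds follow from Theorem~\ref{sharp} and Lemma~\ref{ball}; for $(k,l)=(0,n)$ note that $\lceil n/2\rceil+1\le n$.

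For the lower bounds consider a family $K_1,\ldots,K_m$. Take $\varepsilon$ satisfying~\eqref{small} and the covering from Lemma~\ref{nearest}. If $I$ is skeletal and $|I|\le l$, then $U_I\ne\emptyset$, so the sets $K_i$, $i\in I$, have a common point. The second claim of Theorem~\ref{cover} with $r=n+1$ shows in particular that $m\ge n+1$.

Let $k=0$ and $s=\min\{l,\lceil n/2\rceil+1\}$. If $2s-1\le n+1$, the second claim of Theorem~\ref{cover} with $r=\max\{2,2s-1\}$ gives a skeletal set of size $s$. Otherwise $n=2d+1$ and $s=d+2$, and the third claim gives such a set.

Let $k\ge1$. It suffices to pierce $\min\{(k+1)l,n+1\}$ members by $k+1$ points. If $2l\ge n+1$, the second claim with $r=n+1$ gives two points piercing $n+1$ members. If $2l\le n$, we show by induction that for every $q\ge0$ some $q$ points pierce $\min\{ql,n+1\}$ members. This is trivial for $q=0$, and for $q=1$ it follows from the previous paragraph. To pass from $q$ to $q+2$, let $Q$ index $\min\{ql,n+1\}$ members pierced by $q$ points, and put
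$$
r=\min\{2l,\ n+1-|Q|\}.
$$
If $r\ge2$, the second claim gives $r$ further members pierced by two points. If $r\le1$, the same conclusion follows from $m\ge n+1$.

Finally, for $(k,l)=(n-1,1)$ apply Lemma~\ref{hyperplane} to $K_1,\ldots,K_n$ and $K_{n+1}\cup\dots\cup K_m$.
\end{proof}

\section{Proofs for several families in the canonical bundle}
\label{bundleproofs}

Here we follow the method of parametrized Borsuk-Ulam theorems~\cite{dold1988,pz}. Let $w_i$ and $\bar w_i$ be the Stiefel-Whitney classes of $\gamma_n^k$ and of its orthogonal complement. We use the known fact that
$$
\bar w_{n-k}^{\,k}\ne0\quad\text{in } H^*(G_n^k),
$$
which also underlies the transversal theorems of~\cite{dol1993,zv1990}.

\begin{proof}[Proof of Theorem~\ref{bundle}]
Fix $j$. For a point $x$ in a fiber $L$, let $g_j(x)$ be the class of the vector $(\dist(x,V_{ij}\cap L))_i$ in $\mathbb R^{n+1}/\mathbb R(1,\ldots,1)\cong\mathbb R^n$. The zeros of $g_j$ are the equidistant points.

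The first step is taken from~\cite{kar2009}. For large $R$ there is no unit vector $u$ in any fiber such that one field $V_{ij}$ is among the nearest both to $Ru$ and to $-Ru$. Otherwise let $R\to\infty$ along a sequence for which $i$ is fixed and the fibers, the vectors $u$ and the two nearest points converge. Compare squared distances and divide by $R$. By continuity of the fields, the two limit points of $V_{ij}$ maximize and minimize $\langle u,\cdot\rangle$ on the union of the family in the limit fiber. This contradicts non-antipodality.

Fix such an $R$. Then $g_j(Ru)\ne s\,g_j(-Ru)$ for $s\in[0,1]$, since in the case of equality a field nearest to $-Ru$ would also be nearest to $Ru$. Define a map on the unit ball bundle by
$$
G_j(tu)=
\begin{cases}
g_j(2tRu), & 0\le t\le1/2,\\
g_j(Ru)-(2t-1)g_j(-Ru), & 1/2\le t\le1.
\end{cases}
$$
It is odd on the unit sphere bundle. Identify the unit ball of $L$ with the upper hemisphere in $L\oplus\mathbb R$, and extend $G_j$ to an odd map $S(\gamma_n^k\oplus\mathbb R)\to\mathbb R^n$. This map can vanish over $L$ only if $g_j$ has a zero in $L$.

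Let $M$ be the fiber product over $G_n^k$ of $k$ copies of the projectivization of $\gamma_n^k\oplus\mathbb R$. Let $\lambda_j$ be the tautological line bundle of the $j$-th copy, and put $t_j=w_1(\lambda_j)$. The maps $G_j$ together form a section of $n\lambda_1\oplus\dots\oplus n\lambda_k$, whose top Stiefel-Whitney class is $t_1^n\cdots t_k^n$. By the projective bundle theorem, the monomials in $t_1,\ldots,t_k$ with all exponents at most $k$ form a basis of $H^*(M)$ over $H^*(G_n^k)$, and $t_j\theta_j=0$, where
$$
\theta_j=t_j^k+w_1t_j^{k-1}+\dots+w_k.
$$
The Whitney formula gives
$$
t_j^n=\theta_j\,(t_j^{n-k}+\bar w_1t_j^{n-k-1}+\dots+\bar w_{n-k})=\bar w_{n-k}\theta_j.
$$
Hence $t_1^n\cdots t_k^n=\bar w_{n-k}^{\,k}\theta_1\cdots\theta_k\ne0$, and the section has a zero. This gives the fiber $L$ and the points $x_j$.

If $\bigcup_iV_{ij}\cap L$ is convex, it has a unique point nearest to $x_j$. Since $x_j$ is equidistant from the sets $V_{ij}\cap L$, this point lies in all of them.

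It remains to give examples with $k+1$ families. Take $k+1$ non-degenerate simplices in $\mathbb R^n$ with vertices $v_{ij}$, $i\in[n+1]$, $j\in[k+1]$. For each $j$ the one-point fields $\{\pi_Lv_{ij}\}$ form a non-antipodal family. In a fixed fiber $L$, the $(n+1)$-tuples of points lying on a common sphere form a semialgebraic set of dimension at most $k+1+(n+1)(k-1)$, so its codimension is at least $n-k$. Therefore the choices of the $v_{ij}$ for which some fiber has equidistant points for all the families form a semialgebraic set of codimension at least
$$
(k+1)(n-k)-\dim G_n^k=n-k>0.
$$
A generic choice refutes the first claim for $k+1$ families.

For this choice, for $R>\max|v_{ij}|$ and for $0<\eta\le1$ put
$$
V_{ij}\cap L=\{x\in L:|x|\le R,\ |x-\pi_Lv_{ij}|^2\le|x-\pi_Lv_{i'j}|^2+\eta\ \text{ for all } i'\}.
$$
These sets are cut out of a ball by affine inequalities, and all the constraints are strict at $\pi_Lv_{ij}$. So they depend continuously on $L$. For each $j$ their union is the ball. If one of them contains two opposite boundary points $\pm Ru$, then
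$$
2R\,|\langle u,v_{i'j}-v_{ij}\rangle|\le|v_{i'j}|^2+1\quad\text{for all } i'.
$$
This is impossible for large $R$, independently of $\eta$, because the simplices have positive width. Fix such an $R$. If for every $\eta$ some fiber contained a common point of each family, then letting $\eta\to0$ we would get a fiber with equidistant points for all the one-point families. So for small $\eta$ the second claim fails as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{parallel}]
The projections of the members of $\mathcal F_j$ form a non-antipodal family of fields in $\gamma_n^{n-k}$. For $x\in L$ the distance from the $k$-flat $x+L^\perp$ to a set $K$ equals $\dist(x,\pi_LK)$, so Theorem~\ref{bundle} applies. The vertices of $n-k+1$ generic simplices give the counterexample, as in the preceding proof.
\end{proof}

Finally we show that, for $k\ge2$, fiberwise $(k-1)$-convexity does not give a common point even for a single family of fields in $\gamma_n^k$. Cover $S^{n-1}$ by closed sets $B_1,\ldots,B_{n+1}$ without antipodal pairs. These sets have no common point, since its antipode would not be covered. Put
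$$
V_i\cap L=\bigl\{\bigl(1-\tfrac14\dist(u,B_i)\bigr)u:\ u\in L,\ |u|=1\bigr\}.
$$
In every fiber the union of these fields lies in the unit ball and contains the unit sphere, so it is $(k-1)$-convex. The field $V_i$ meets that sphere in $B_i\cap L$, so the family is non-antipodal. A common point in the direction $u$ would make all the distances $\dist(u,B_i)$ equal, and hence zero, which is impossible.

\begin{thebibliography}{99}

\bibitem{bcd2002}
S.~Barov, J.~Cobb, J.J.~Dijkstra. On closed sets with convex projections. // J. London Math. Soc. (2), 65(1), 2002, 154--166.

\bibitem{bor1933}
K.~Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. // Fund. Math., 20, 1933, 177--190.

\bibitem{dgw1999}
J.J.~Dijkstra, T.L.~Goodsell, D.G.~Wright. On compacta with convex projections. // Topology Appl., 94, 1999, 67--74.

\bibitem{dold1988}
A.~Dold. Parametrized Borsuk-Ulam theorems. // Comment. Math. Helv., 63, 1988, 275--285.

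\bibitem{dol1993}
V.L.~Dol'nikov. Transversals of families of sets in $\mathbb R^n$ and a connection between the Helly and Borsuk theorems (In Russian). // Mat. Sb., 184(5), 1993, 111--132.

\bibitem{elr1970}
G.~Ewald, D.G.~Larman, C.A.~Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. // Mathematika, 17, 1970, 1--20.

\bibitem{fan1952}
K.~Fan. A generalization of Tucker's combinatorial lemma with topological applications. // Ann. of Math., 56, 1952, 431--437.

\bibitem{fw}
F.~Frick, Z.~Wellner. Covering and labeling generalizations of the Borsuk-Ulam theorem. // arXiv:2509.07247.

\bibitem{ij1995}
M.~Izydorek, J.~Jaworowski. Antipodal coincidence for maps of spheres into complexes. // Proc. Amer. Math. Soc., 123, 1995, 1947--1950.

\bibitem{vk1933}
E.R.~van Kampen. Komplexe in euklidischen R\"aumen. // Abh. Math. Sem. Univ. Hamburg, 9, 1933, 72--78.

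\bibitem{kar2009}
R.N.~Karasev. Theorems of Borsuk-Ulam type for flats and common transversals. // arXiv:0905.2747.

\bibitem{ms}
D.~McGinnis, N.~Sadovek. A necessary and sufficient condition for $k$-transversals. // arXiv:2411.07241.

\bibitem{mk}
L.~Montejano, R.N.~Karasev. Topological transversals to a family of convex sets. // arXiv:1006.0104.

\bibitem{pz}
G.~Panina, R.~\v Zivaljevi\'c. Ky Fan theorem for sphere bundles. // arXiv:2404.04806.

\bibitem{sch2014}
R.~Schneider. Convex Bodies: The Brunn-Minkowski Theory. Second edition. Cambridge University Press, 2014.

\bibitem{sce1974}
E.V.~Shchepin. On a problem of L.A.~Tumarkin. // Soviet Math. Dokl., 15, 1974, 1024--1026.

\bibitem{stv}
G.~Simonyi, G.~Tardos, S.T.~Vre\'cica. Local chromatic number and distinguishing the strength of topological obstructions. // arXiv:math/0502452.

\bibitem{zal1972}
V.A.~Zalgaller. On $k$-dimensional directions singular for a convex body $F$ in $\mathbb R^n$ (In Russian). // Zap. Nauchn. Sem. LOMI, 27, 1972, 67--72.

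\bibitem{zv1990}
R.T.~\v Zivaljevi\'c, S.T.~Vre\'cica. An extension of the ham sandwich theorem. // Bull. London Math. Soc., 22, 1990, 183--186.

\end{thebibliography}

\end{document}
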